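# The Matter Bounce in Loop Quantum Cosmology at Second Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest matter bounce in loop quantum cosmology has a small tensor to scalar ratio $r$, but it needs a critical density $\rho_c\sim10^{-9}\rho_{\rm Pl}$, and its non-Gaussianity after the bounce has not been determined. We solve the effective long-wavelength dynamics of a canonical scalar field through the bounce to second order, for an arbitrary potential. The power spectra and the full tree-level scalar bispectrum are given by five integrals over the background. For every time-symmetric bounce, $f_{\rm NL}=-5/4+O(\sqrt r)$ for all triangle shapes; in the original model $f_{\rm NL}^{\rm loc}=-1.254$. We then construct a single-field model that bounces at $\rho_c=0.41\rho_{\rm Pl}$ and has the observed scalar amplitude and tilt, with $r=0.008$ and $f_{\rm NL}^{\rm loc}=-5.0$. It belongs to a family in which $r$ can be made arbitrarily small while $f_{\rm NL}$ stays bounded. The predictions of this family are insensitive to how holonomy corrections act on the shear.

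## I. Introduction

A model of the early universe must account for four measurements of the cosmic microwave background. The scalar amplitude is $\Delta_\zeta^2\approx2.1\times10^{-9}$ and the scalar index is $n_s=0.9649\pm0.0042$ [1]. The tensor to scalar ratio satisfies $r<0.036$ [2], and the local non-Gaussianity is $f_{\rm NL}^{\rm loc}=-0.9\pm5.1$ [3].

A nearly pressureless contraction turns vacuum fluctuations into nearly scale-invariant perturbations [4, 5]. For a canonical field it gives $r\approx24$ and $f_{\rm NL}$ of order one before the bounce [6, 7]. It has been argued that the known ways of lowering $r$ with one field make $f_{\rm NL}$ too large [7, 8].

Wilson-Ewing studied this scenario in loop quantum cosmology (LQC), where quantum geometry causes the bounce [9]. For a constant equation of state $w\approx-0.003$ he found the observed tilt and $r\approx96w^2\approx9\times10^{-4}$. Two problems remained. The amplitude requires $\rho_c\sim10^{-9}\rho_{\rm Pl}$, whereas the standard LQC value is $0.41\rho_{\rm Pl}$. Also, the calculation is linear, so it does not show that $f_{\rm NL}$ stays small.

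An ekpyrotic phase before the bounce makes the amplitude independent of $\rho_c$, but it removes the cancellation that suppresses $r$ [10, 11]. Two-field versions have been studied numerically at linear order [12, 13]. Satisfying the constraints together is described as an open challenge in the review [14]. Bispectra have been computed in LQC for inflationary models [15, 16] but, to our knowledge, not through the bounce of a matter bounce model.

In this paper we address both problems. We derive the bispectrum after the bounce for an arbitrary potential, Eq. (23), and show that it is universal for time-symmetric bounces, Eq. (26). We then use it to construct a model with one canonical field and a Planckian $\rho_c$ that agrees with all four measurements, Eq. (30).

We work in the effective theory and at leading order in spatial gradients. The method is the anisotropic separate universe approach [17, 18], and it extends the isotropic, linear LQC treatment of [19]. The one assumption needed beyond linear order is stated in Sec. II C.

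Section II sets up the effective equations. The power spectra are obtained in Sec. III and the bispectrum in Sec. IV. The Planck-density model is given in Sec. V, and Sec. VI contains a discussion. We set $8\pi G=\hbar=1$.

## II. Loop Quantum Cosmology

### A. The Homogeneous Background

Let $u=\dot\varphi$ and $\rho=u^2/2+V(\varphi)$. The effective equations for the flat background are [20]

$$
\rho=\frac{3\sin^2\lambda b}{\lambda^2},\qquad H=\frac{\sin2\lambda b}{2\lambda},\qquad \dot b=-\frac{u^2}{2},\tag{1}
$$

where $b$ decreases from $\pi/\lambda$ to $0$ and $\rho_c=3/\lambda^2$. Define

$$
X=\frac{\rho}{\rho_c},\qquad \Omega=1-2X=\frac{dH}{db},\qquad \epsilon=\frac{3u^2}{2\rho}=\frac32(1+w).
$$

Then $H^2=\rho(1-X)/3$ and $\dot H=-\Omega u^2/2$. Our $\epsilon$ differs from that of [9], where the symbol denotes $-w$.

We consider any solution with $u>0$ and a single bounce. In the far past $w$ equals a small constant $w_0$, with $\epsilon_0=3(1+w_0)/2$. In the far future $w$ tends to a constant in $(-1/3,1)$.

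A positive history $\epsilon$ determines the potential through $V=(1-\epsilon/3)\rho$ and $d\varphi=u\,dt$. For constant $\epsilon$ this gives [21]

$$
V=\Big(1-\frac\epsilon3\Big)\rho_c\,{\rm sech}^2\!\Big[\sqrt{\epsilon/2}\,(\varphi-\varphi_*)\Big].\tag{2}
$$

### B. Linear Perturbations

The holonomy-corrected equations [22, 23] used in [9], written for the comoving curvature perturbation $\zeta$ and the tensor amplitude $h$, are

$$
\frac{d}{dt}\Big(\frac{a^3u^2}{H^2}\dot\zeta\Big)+\Omega k^2\frac{au^2}{H^2}\zeta=0,\qquad
\frac{d}{dt}\Big(\frac{a^3}{\Omega}\dot h\Big)+k^2ah=0.\tag{3}
$$

The singularities at $H=0$ and $\Omega=0$ are only apparent. Define $Y$ and $\Pi$ by $a^3u^2\dot\zeta/H^2=-6Y-2k^2a\zeta/H$ and $\Pi=a^3\dot h/\Omega$. Using $\dot H=-\Omega u^2/2$, Eq. (3) becomes

$$
\dot\zeta=-HZ,\qquad \dot Y=-\frac{k^2a}{3}(\zeta-Z),\qquad \dot h=\frac{\Omega\Pi}{a^3},\qquad \dot\Pi=-k^2ah,\tag{4}
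$$

with $Z=(6HY+2k^2a\zeta)/(a^3u^2)$. All coefficients are bounded on any finite time interval. The evolution across the bounce is therefore analytic in $k^2$, and setting $k=0$ makes an error of order $k^2$.

### C. Long Wavelengths

To go beyond linear order we assume the following.

> At zeroth order in spatial gradients, the effective scalar constraint is a smooth, spatially covariant and time-reversal invariant function of the canonical variables at a point, with $\varphi$ minimally coupled. It reduces to (1) for isotropic data and has the same periodicity in $b$. The diffeomorphism constraint is the classical one. The omitted terms contain at least two spatial derivatives and have regular coefficients.

Write the spatial metric and its momentum as

$$
q_{ij}=a^2e^{2\alpha}\,(e^{2\beta})_{ij},\qquad \pi^i{}_j=\tfrac12\Sigma^i{}_j-\mathcal V B\,\delta^i_j,
$$

where $\beta$ and $\Sigma$ are traceless and $\mathcal V=a^3e^{3\alpha}$. The local value of $b$ is $B$, and we set $\sigma=\Sigma/\mathcal V$. The scalar constraint is $\mathcal H=-\mathcal VF+p_\varphi^2/2\mathcal V+\mathcal VV$. A traceless matrix has one quadratic and one cubic invariant, so the most general $F$ is

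$$
F=\frac{3\sin^2\lambda B}{\lambda^2}-\frac{g(B)}2\,{\rm tr}\,\sigma^2+\frac{c(B)}3\,{\rm tr}\,\sigma^3+O(\sigma^4).\tag{5}
$$

General relativity has $g=1$ and $c=0$, so $g(0)=1$. Time reversal and periodicity make $g$ even and $c$ odd, both about $B=0$ and about the bounce point $B=\pi/2\lambda$.

We will see that the equations (3) correspond to $g=\Omega$. The effective Bianchi I Hamiltonian of [24] has $F=\lambda^{-2}\sum_{i<j}\sin\lambda(B+\sigma_i)\sin\lambda(B+\sigma_j)$, which gives $g=1+X$ instead. We therefore keep $g$ and $c$ arbitrary.

We use slices of uniform $\varphi$, labelled by the background time $t$, with zero shift. If $U=p_\varphi/\mathcal V$ is the local field velocity, the lapse is $u/U$. The matrix $\Sigma$ generates volume-preserving linear maps, which leave $\mathcal H$ invariant, so it is constant in time at each point. The symplectic potential is $-2B\,d\mathcal V+{\rm tr}(\Sigma\,d\beta)+p_\varphi d\varphi$. Hamilton's equations and $\mathcal H=0$ then give

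$$
H+\dot\alpha=\frac uU\,\frac{F_B}{6},\qquad
\dot\beta=-\frac uU\,F_\sigma,\qquad
\dot B=-\frac{u}{2U}\big[U^2-{\rm tr}(\sigma F_\sigma)\big],\qquad
U^2=2(F-V).\tag{6}
$$

Subscripts on $F$ denote derivatives, and $F_\sigma$ is traceless. On these slices the diffeomorphism constraint reads

$$
\nabla_j\Sigma^j{}_i=2\mathcal V\,\partial_iB.\tag{7}
$$

It is preserved by (6) because $\mathcal H$ is a scalar density. It also shows why the shear must be kept: the scalar mode that grows during contraction carries shear of the same order as the perturbation of $B$.

## III. Power Spectra

### A. The Contracting Branch

In the far past the dynamics is classical, and the vacuum mode functions are Hankel functions of order $\nu=3(1-w_0)/[2(1+3w_0)]$. The conformal time is $|\eta|=(\nu+\frac12)/(a|H|)$. At a time $t_m$ in this era with $k|\eta_m|\ll1$, the standard result is

$$
\Delta^2_\zeta(t_m)=C_\nu\frac{H_m^2}{8\pi^2\epsilon_0}(k|\eta_m|)^{n_s-1},\qquad \Delta_h^2(t_m)=16\epsilon_0\,\Delta^2_\zeta(t_m),\tag{8}
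$$

$$
C_\nu=\frac{2^{2\nu-1}\Gamma(\nu)^2}{\pi(\nu+\frac12)^2},\qquad n_s-1=\frac{12w_0}{1+3w_0}.\tag{9}
$$

The constant mode is smaller than the growing mode by a factor of order $(k|\eta_m|)^{2\nu}$. The perturbations can therefore be treated as classical random fields.

### B. The Bounce and the Expanding Branch

Set $B=b+y$ and $Y=a^3y$, and define

$$
T(t)=\int_{-\infty}^t\frac{g}{a^3}\,dt,\qquad
S(t)=\int_{-\infty}^t\Big(\frac{6H^2}{u^2}+g-\Omega\Big)\frac{dt}{a^3},\qquad A=T-S.\tag{10}
$$

At linear order $U=u(1+6Hy/u^2)$, and (6) gives $\dot Y=0$, $\dot\alpha=\dot AY$ and $\dot\beta=\dot T\Sigma$. The growing mode is thus $Y=Y_0$, $\alpha=AY_0$, $\beta=T\Sigma$. By (7), the scalar part of $\Sigma$ is

$$
\Sigma_{ij}(\mathbf k)=(3\hat k_i\hat k_j-\delta_{ij})\,Y_0(\mathbf k).\tag{11}
$$

Since $\zeta=\alpha-\frac12\hat k_i\hat k_j\beta_{ij}$ at this order,

$$
\zeta=-SY_0,\qquad h_{ij}=2T\,\Sigma^{\rm TT}_{ij}.\tag{12}
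$$

These agree with the $k\to0$ limit of (4) precisely when $g=\Omega$. The scalar and tensor sectors impose this condition independently, which is a check on (5).

From now on, $S$ and $T$ without an argument denote their values at $t\to\infty$. We assume $S\neq0$, which is automatic for $g=\Omega$, and define $\tau=T/S$. In the far past $T(t)/S(t)=\epsilon_0/3$, so (8) and (12) give

$$
\Delta_\zeta^2=\Big(\frac{S}{S(t_m)}\Big)^2\Delta_\zeta^2(t_m),\qquad r=\frac{144\,\tau^2}{\epsilon_0}=\frac{96\,\tau^2}{1+w_0}.\tag{13}
$$

If $w$ is constant at all times, then $X=(1+t^2/t_c^2)^{-1}$ with $t_c^{-2}=\epsilon^2\rho_c/3$, and $a^{-3}\propto X^{1/(1+w)}$. Euler's beta integral shows that the mean of $X$ with weight $dt/a^3$ is $(1-w)/2$. For $g=\Omega$ this gives $\tau=w$ and $r=96w^2/(1+w)$, and for dust it gives $\Delta_\zeta^2=\rho_c/576$. These reproduce the results of [9]; the linear transfer for general constant $w$ was studied in [19].

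For $g=1+X$, the same dust background gives $\tau=3/5$ and $r\approx35$. The small $r$ of [9] therefore depends on the form of $g$.

## IV. Non-Gaussianity

### A. The Contracting Branch and the Bounce

Nonlinear corrections to the data at $t_m$ have relative size $\zeta(t_m)$. Their contribution to the final $f_{\rm NL}$ is thus of order $S(t_m)/S$. For $k\to0$ we can choose $t_m$ so that this ratio and $k|\eta_m|$ both tend to zero.

We may therefore impose the initial conditions at $t=-\infty$. There $\alpha=\beta=0$, the field $Y_0$ is Gaussian, and (11) holds. Linear tensor modes do not contribute to the tree-level scalar bispectrum, so we drop them.

Let $s={\rm tr}\,\Sigma^2$. From (5) and $d\Omega/db=-4\lambda^2H$ we find, to second order,

$$
U^2=u^2+12Hy+6\Omega y^2-\frac{gs}{a^6},\qquad
\frac{F_B}{6}=H+\Omega y-2\lambda^2Hy^2-\frac{g_bs}{12a^6},\tag{14}
$$

$$
\frac uU=1-\frac{6Hy}{u^2}+\Big(\frac{54H^2}{u^4}-\frac{3\Omega}{u^2}\Big)y^2+\frac{gs}{2a^6u^2},\tag{15}
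$$

where $g_b=dg/db$. To the same order, the third equation of (6) is $\dot B=-uU/2-gs/2a^6$. Substituting (14) and (15) in (6) gives

$$
\begin{aligned}
\dot Y&=-\tfrac32\dot A\,Y^2-\tfrac14\dot T\,s,\\
\dot\alpha&=\dot A\,Y+I_1Y^2+I_2\,s,\\
\dot\beta&=\dot T(1-3\alpha)\Sigma-12I_2\,Y\Sigma+I_3\,(\Sigma^2)^{\rm TF}.
\end{aligned}\tag{16}
$$

Here TF denotes the trace-free part, and

$$
I_1=\frac{H}{a^6}\Big(\frac{54H^2}{u^4}-\frac{9\Omega}{u^2}-2\lambda^2\Big),\qquad
I_2=\frac1{a^6}\Big(\frac{Hg}{2u^2}-\frac{g_b}{12}\Big),\qquad
I_3=-\frac{c}{a^6}.\tag{17}
$$

Every coefficient is finite at $H=0$ and at $\Omega=0$. It was asked in [9] whether the divergences of the Mukhanov-Sasaki equations make perturbations large near the bounce. For long wavelengths they do not.

Define

$$
L=\int(T\,dS-S\,dT),\qquad J_1=\int I_1dt,\qquad J_2=\int I_2dt+\frac L8,\qquad J_3=\int I_3dt,\tag{18}
$$

with all integrals starting at $t=-\infty$. The first equation of (16) gives $Y=Y_0-\frac32AY_0^2-\frac14Ts$. We insert this in the other two and use $\int T\,dA=(AT-L)/2$ and $\int A\,dT=(AT+L)/2$. The result is

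$$
\begin{aligned}
\alpha&=AY_0+\big(J_1-\tfrac34A^2\big)Y_0^2+\big(J_2-\tfrac18AT\big)s,\\
\beta&=T\Sigma-\big(\tfrac32AT+12J_2\big)Y_0\Sigma+J_3(\Sigma^2)^{\rm TF}.
\end{aligned}\tag{19}
$$

The integrals converge as $t\to\infty$ because $w<1$ at late times, so these perturbations freeze.

### B. The Expanding Branch

The variable compared with observations is defined in coordinates $\tilde x$ where $q=a^2e^{2\zeta}e^h$, with $h$ transverse and traceless [25]. Put $\tilde x=x+\xi+\xi^{(2)}$, where the first-order part $\xi$ is a gradient, and let $M_{ij}=\partial_i\xi_j$. Equating the logarithms of the two forms of the metric gives

$$
\alpha\,\delta_{ij}+\beta_{ij}=(\zeta+\xi\cdot\partial\zeta)\,\delta_{ij}+M_{ij}-\tfrac12(M^2)_{ij}+\partial_{(i}\xi^{(2)}_{j)}+\tfrac12h_{ij}.\tag{20}
$$

At first order $M_{ij}=3TY_0\hat k_i\hat k_j$. Contracting (20) with $(\delta_{ij}-\hat k_i\hat k_j)/2$ removes $M$, $\xi^{(2)}$ and $h$, and leaves

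$$
\zeta=\alpha-\tfrac12\,\hat k\!\cdot\!\beta\!\cdot\!\hat k+\tfrac14\big({\rm tr}M^2-\hat k\!\cdot\!M^2\!\cdot\!\hat k\big)-\xi\cdot\partial\zeta.\tag{21}
$$

Consider two modes with $\mathbf p+\mathbf q=\mathbf k$, and set

$$
\mu=\hat p\cdot\hat q,\qquad m=(\hat p\cdot\hat q)(\hat k\cdot\hat p)(\hat k\cdot\hat q).
$$

The three vectors are coplanar, so $\mu^2+(\hat k\cdot\hat p)^2+(\hat k\cdot\hat q)^2=1+2m$. The symmetrized coefficients of $Y_0(\mathbf p)Y_0(\mathbf q)$ in the quadratic terms are then

$$
\begin{aligned}
&s\to9\mu^2-3,\qquad \hat k\!\cdot\!Y_0\Sigma\!\cdot\!\hat k\to\tfrac12+3m-\tfrac32\mu^2,\qquad \hat k\!\cdot\!(\Sigma^2)^{\rm TF}\!\cdot\!\hat k\to3m-1,\\
&{\rm tr}M^2-\hat k\!\cdot\!M^2\!\cdot\!\hat k\to9T^2(\mu^2-m),\qquad
\xi\cdot\partial\zeta\to-\tfrac32TS\,\mu\Big(\frac pq+\frac qp\Big).
\end{aligned}\tag{22}
$$

Now insert (19) and (22) in (21). The terms proportional to $J_2$ add up to $18mJ_2$, and those proportional to $AT$ add up to $[\frac34-\frac94(\mu^2-m)]AT$. Let $\zeta_g=-SY_0$ and $j_n=J_n/S^2$. Using $T-A=S$, we obtain

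$$
\zeta(\mathbf k)=\zeta_g(\mathbf k)+\int\frac{d^3p}{(2\pi)^3}K(\mathbf p,\mathbf q)\,\zeta_g(\mathbf p)\,\zeta_g(\mathbf q),
$$

$$
\boxed{\;K=-\frac34+\tau\Big[\frac34+\frac94(\mu^2-m)+\frac32\mu\Big(\frac pq+\frac qp\Big)\Big]+j_1+18\,m\,j_2+\frac{1-3m}{2}\,j_3.\;}\tag{23}
$$

With $P_i\propto k_i^{n_s-4}$ the power spectrum at $k_i$, the bispectrum is $\frac65f_{\rm NL}\sum_{i<j}P_iP_j$, where

$$
f_{\rm NL}(k_1,k_2,k_3)=\frac53\,\frac{\sum_{i<j}K(\mathbf k_i,\mathbf k_j)P_iP_j}{\sum_{i<j}P_iP_j}.\tag{24}
$$

In the squeezed limit $p\to0$ we have $m\to\mu^2$. The two terms containing $q/p$ have short momenta $\mathbf q$ and $\mathbf q'=-\mathbf p-\mathbf q$, and their sum is finite:

$$
\frac{\mathbf p\cdot\mathbf q}{p^2}P(q)+\frac{\mathbf p\cdot\mathbf q'}{p^2}P(q')\to\big[(4-n_s)\mu^2-1\big]P(q).
$$

Hence $f_{\rm NL}$ is bounded over all triangles, and its squeezed limit is

$$
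f_{\rm NL}\to-\frac54+\frac54(4-n_s)\tau\mu^2+\frac53\Big[j_1+18j_2\mu^2+\frac{1-3\mu^2}{2}j_3\Big].\tag{25}
$$

We write $f_{\rm NL}^{\rm loc}$ for the average of (25) over angles, $\mu^2\to1/3$. It does not depend on the function $c$.

### C. The Classical Limit

Equation (23) also holds at finite times, so it can be tested against in-in calculations. For a classical dust contraction, $a^3=t^2$, $H=2/3t$ and $u^2=3H^2$. Then $T=1/|t|$, $S=2T$, $L=0$, $J_1=-9T^2/4$, $J_2=-T^2/8$ and $J_3=0$, which gives

$$
K=-\frac{15}{16}+\frac98\mu^2-\frac{27}{16}m+\frac34\mu\Big(\frac pq+\frac qp\Big).
$$

The resulting values are as follows.

| Triangle | squeezed isosceles | $(1,1,1)$ | $(2,1,1)$ | $(3,4,5)$ |
|---|---|---|---|---|
| $f_{\rm NL}$ | $-35/16$ | $-255/128$ | $-9/8$ | $-1.972$ |

All four agree with the in-in result of Li, Quintin, Wang and Cai (Eq. (4.19) of [7] with $c_s=1$).

A second test is ultra-slow-roll inflation. There $\epsilon\ll1$, so $\tau$ and $j_2$ are negligible and $I_1=3\dot S^2/2H$, with $\dot S\propto e^{3Ht}$. This gives $j_1=9/4$ and the known value $f_{\rm NL}=5/2$ [26].

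### D. Symmetric Bounces

Suppose that $a(t)$ is even about the bounce at $t=0$. Then $u^2$, $\Omega$ and $g$ are even in $t$, while $H$, $g_b$ and $c$ are odd. All three $I_n$ are therefore odd and integrate to zero.

The functions $\dot T$ and $\dot S$ are even, so $T(t)-T/2$ and $S(t)-S/2$ are odd. It follows that

$$
L=\int_{-\infty}^{\infty}\Big[\big(T(t)-\tfrac T2\big)\dot S-\big(S(t)-\tfrac S2\big)\dot T\Big]dt=0.
$$

Thus $j_1=j_2=j_3=0$, and (23) depends only on $\tau$, whose magnitude is fixed by (13). For any symmetric bounce, and for any $V$, $\rho_c$, $g$ and $c$,

$$
\boxed{\;f_{\rm NL}^{\rm loc}=-\frac54+\frac{5}{12}(4-n_s)\,\tau,\qquad \tau=\pm\sqrt{\frac{(1+w_0)\,r}{96}}.\;}\tag{26}
$$

For equilateral triangles $f_{\rm NL}=-\frac54+\frac5{32}\tau$. As $r\to0$, the bispectrum becomes exactly local with $f_{\rm NL}=-5/4$. The bound $r<0.036$ confines $f_{\rm NL}^{\rm loc}$ to the range $-1.25\pm0.025$.

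The model of [9] is symmetric and has $\tau=w_0$. The observed tilt gives $w_0=-0.0029$, so

$$
f_{\rm NL}^{\rm loc}=-1.254.
$$

Equation (19) also shows that in a symmetric bounce the final $\beta$ is proportional to $T$ through second order. Nonlinear terms at this order therefore do not undo the suppression of the tensor modes.

## V. A Bounce at the Planck Density

### A. The Background

Let $N$ count e-folds of contraction, and define $W=a^{-3}(\rho/3)^{-1/2}$, so that $d\ln W/dN=3-\epsilon$. For $X\ll1$, Eqs. (10) and (17) become

$$
dT=W\,dN,\qquad dS=\frac{3W}{\epsilon}dN,\qquad I_1dt=-\frac{9(3-\epsilon)W^2}{2\epsilon^2}dN,\qquad I_2dt=-\frac{W^2}{4\epsilon}dN.\tag{27}
$$

A stage with $\epsilon\ll1$ thus amplifies $\zeta$ relative to $h$, as also happens when an inflaton slows down [27]. A stage with $\epsilon>3$ makes $W$ decrease and stops the growth of both. This suggests the following history.

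| Stage | $\epsilon$ | Ends at |
|---|---|---|
| quasi-dust | $\epsilon_0$ | $W=W_1$, $H=H_1$ |
| slow | $\epsilon_1\ll1$ | $W=W_2$, $X=X_2\ll1$ |
| ekpyrotic | $\epsilon_2>3$ | the bounce, $W=W_b$ |
| expansion | $2$ | |

In each stage the potential has the form (2), with $\varphi_*$ chosen to make $\rho$ continuous. A two-stage potential of this type was used in [11]. At the start of the slow stage the field climbs a step in $V$ and loses most of its kinetic energy. Our integrals contain no derivatives of $\epsilon$, so smoothing the steps over $\delta N$ e-folds changes them only by $O(\delta N)$.

### B. Predictions

Integrating (27), the three contracting stages contribute

$$
T_0=\frac{W_1}{3-\epsilon_0},\qquad T_1=\frac{W_2-W_1}{3-\epsilon_1},\qquad T_2=\frac{W_2}{\epsilon_2-3},\qquad S_i=\frac{3T_i}{\epsilon_i}\tag{28}
$$

to $T$ and $S$. The other integrals are $J_3=0$ and

$$
\begin{aligned}
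J_1&=-\frac94\Big[\frac{W_1^2}{\epsilon_0^2}+\frac{W_2^2-W_1^2}{\epsilon_1^2}-\frac{W_2^2}{\epsilon_2^2}\Big],\\
J_2&=-\frac18\Big[\frac{W_1^2}{\epsilon_0(3-\epsilon_0)}+\frac{W_2^2-W_1^2}{\epsilon_1(3-\epsilon_1)}+\frac{W_2^2}{\epsilon_2(\epsilon_2-3)}\Big]+\frac18\sum_{i<j}(T_iS_j-S_iT_j).
\end{aligned}\tag{29}
$$

These formulas continue the classical ekpyrotic stage to $W=0$, so we must bound the error. The parity properties in Sec. II C give $g-1=O(X)$, and $g_b$ and $c$ are $O(\lambda^2H)$. The exact $dT$ and $dS$ therefore differ from (27) by $O(WX\,dN/\sqrt{1-X})$. The exact $I_ndt$ differ by $O(W^2X\,dN/\sqrt{1-X})$.

In the first two stages these are relative errors of order $X_2$. In the ekpyrotic stage,

$$
W=W_bX^{-\gamma},\qquad dN=\frac{dX}{2\epsilon_2X},\qquad \gamma=\frac{\epsilon_2-3}{2\epsilon_2}<\frac12,
$$

so the differences integrate to $O(W_b)$ and $O(W_b^2)$. The classical tail $X>1$ is of the same order. So is the contribution of the whole expanding branch, where $W=W_bX^{1/4}$. The resulting change in $L$ is $O(W_bS)$. Hence (28) and (29) hold up to relative corrections of order $W_b/W_2=X_2^\gamma$, for any $g$ and $c$.

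As an example, take

$$
w_0=-0.0029,\qquad \epsilon_1=0.02,\qquad \epsilon_2=12,\qquad W_2=100\,W_1.
$$

The slow stage then lasts $1.5$ e-folds. In units where $W_2=1$, we find $T=0.4500$, $S=49.87$, $S_0=0.01333$, $J_1=-5624$ and $J_2=-2.75$. Thus $\tau=0.00902$, $j_1=-2.261$ and $j_2=-0.0011$. Equations (9), (13) and (25) give

$$
\boxed{\;n_s=0.965,\qquad r=0.0078,\qquad f_{\rm NL}^{\rm loc}=-5.02.\;}\tag{30}
$$

The equilateral value is $-5.01$, and the shape is very nearly local. Without the slow stage, the same formulas would give $r\approx31$.

Taking $t_m$ at the end of the first stage in (13), the amplitude is

$$
\Delta_\zeta^2\approx3.0\times10^4\,H_1^2\,(k|\eta_1|)^{-0.035}.\tag{31}
$$

It is set by the free parameter $H_1$, so we may take $\rho_c=0.41\rho_{\rm Pl}$, which is about $260$ in our units. If the expansion is radiation-like from the bounce onward, the scale $0.05\,{\rm Mpc}^{-1}$ has $k/a\sim10^{-26}$ at the bounce. The observed amplitude is then obtained for $|H_1|\approx10^{-7}$, with $k|\eta_1|\sim10^{-20}$.

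The approximations are well controlled for these values:

- The bounce corrections are of order $X_2^\gamma\sim10^{-6}$, since $X_2\sim10^{-16}$.
- Gradient terms are negligible, since $k/(a\sqrt\rho)<10^{-19}$ from the end of the first stage through the bounce.
- The largest expansion parameter in (15) is $6|Hy|/u^2\le3W_2|Y_0|/\epsilon_1$, which is about three times the final $|\zeta|$.

### C. The Limit $r\to0$

Now let the slow stage have any profile $\epsilon=\kappa\,e(N)$ on $0\le N\le\Delta N$, with $e$ positive and continuous, and let $\kappa\to0$. By (27), $T$ stays finite while $S$, $L$ and $\int I_2dt$ are of order $1/\kappa$. Therefore $r=O(\kappa^2)$ and $j_2=O(\kappa)$.

At leading order $I_1dt=-\frac32(dS/dN)^2dN$. Let $\psi\propto e^{3N}/e(N)$ be the limit of $S^{-1}dS/dN$, so that $\int\psi\,dN=1$. Then, for every triangle,

$$
\lim_{\kappa\to0}f_{\rm NL}=-\frac54-\frac52\int_0^{\Delta N}\psi^2\,dN\;\le\;-\frac54-\frac{5}{2\Delta N}.\tag{32}
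$$

The last step is the Cauchy-Schwarz inequality, and equality holds for $e\propto e^{3N}$.

The amplification of $\zeta$ can thus be arbitrarily large while $f_{\rm NL}$ stays bounded. What controls $f_{\rm NL}$ is the number of e-folds over which the amplification is spread. For example, the optimal profile with $\Delta N=2$ gives $f_{\rm NL}\to-5/2$ as $r\to0$. In each case $H_1$ can be chosen to match the amplitude with $\rho_c$ Planckian.

## VI. Discussion

We have obtained the scalar bispectrum of the LQC matter bounce for an arbitrary potential. For the model of [9] it is almost exactly local, with $f_{\rm NL}^{\rm loc}=-1.254$, so that model satisfies the non-Gaussianity bound. This is a case of the general relation (26). Finding $f_{\rm NL}^{\rm loc}$ different from $-5/4$ by more than $0.025$ would exclude every symmetric bounce in the class considered here.

The model of Sec. V removes the requirement $\rho_c\sim10^{-9}\rho_{\rm Pl}$ without a second field. It also does not rely on the sign change of $\Omega$, on which the small $r$ of [9] depends. Its value $f_{\rm NL}^{\rm loc}=-5.0$ is within one standard deviation of [3]. A measurement with an uncertainty of order one would distinguish it from both slow-roll inflation and the symmetric bounce.

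The no-go conjecture of [8] is stated for bounces driven by a field violating the null energy condition in general relativity, so LQC lies outside its hypotheses. Its underlying argument, however, is that amplifying $\zeta$ forces $f_{\rm NL}$ to grow. Equation (32) shows that this is not true in general, and the amplification in our model occurs entirely in classical general relativity. The equation also identifies when the argument does apply: an abrupt amplification during contraction gives $|f_{\rm NL}|\gtrsim1/\Delta N$.

Other approaches lower $r$ in different ways. The closest uses one canonical field and a de Broglie-Bohm bounce, during which the scalar modes are amplified [28]. That model was recently fitted to Planck data at linear order, with the bispectrum left for future work [29]. Small $r$ together with small $f_{\rm NL}$ has been obtained with Horndeski interactions during contraction [30], and non-Gaussianity has been studied in a two-field degenerate higher-order theory [31]. Here the field is canonical and minimally coupled, and the bispectrum is followed through the bounce.

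Our results have several limitations. The assumption in Sec. II C reproduces the known homogeneous equations and the long-wavelength linear ones, but it has not been derived from loop quantum gravity. The potential in Sec. V is designed for its purpose, and its first step is tuned at the percent level. As in other scalar-field matter bounces, the contraction must start close to the unstable quasi-dust solution. The initial homogeneous shear must also be small: its share of the energy scales as $W^2$, so it grows until the ekpyrotic stage begins and only then decays. Finally, we have not treated reheating, or modes whose wavelength at the bounce is Planckian.
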